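\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{\scshape Theorem}[section]
\newtheorem{proposition}[theorem]{\scshape Proposition}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\scshape Remark}

\newcommand{\DP}{\mathcal{DP}}
\newcommand{\Len}{\mathsf{L}}
\newcommand{\Rat}{\mathsf{Rat}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Mult}{Mult}

\title{Equations with constraints in solvable groups}
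\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated solvable group has decidable Diophantine Problem with rational constraints if and only if it is virtually abelian. If the group is also linear or metabelian, we prove that equations with length constraints are decidable for all finite generating sets if and only if the group is virtually abelian. They are undecidable for every finite generating set in all polycyclic groups that are not virtually abelian, in the groups $BS(1,n)$ with $|n|\geq 2$, and in lamplighter groups.

We also show that in every finitely generated solvable group the abelian predicate is, up to torsion, definable by equations. The same method shows that the Diophantine Problem without constraints is undecidable as soon as such a group has a virtually nilpotent quotient that is not virtually abelian.
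\end{abstract}

\maketitle

\section{Introduction}

The \emph{Diophantine Problem} $\DP(G)$ of a finitely generated group $G$ asks whether a finite system of equations over $G$ has a solution. In applications the unknowns usually have to meet further conditions, and three kinds of these are standard. One may require the unknowns to lie in rational subsets, which gives the problem $\DP(G,\Rat)$. One may impose linear relations on their lengths with respect to a generating set $\Sigma$, which gives $\DP(G,\Len_\Sigma)$. Or one may impose equations in the abelianisation, which gives $\DP(G,\ab)$.

Ciobanu and Garreta \cite{CG} set out to find which of the main classes of groups keep decidability under such constraints. They proved that $\DP(G,\ab)$ is undecidable for non-abelian right-angled Artin groups and for hyperbolic groups of first Betti number at least two; see \cite{CGL} for later work. In the other direction, Ciobanu, Evetts and Levine \cite{CEL} proved that all three problems are decidable in virtually abelian groups. The question that motivated \cite{CG}, on word equations with length constraints in free monoids, has very recently been answered negatively \cite{Gam}.

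This paper treats solvable groups. The model is Noskov's theorem \cite{Nos}: a finitely generated virtually solvable group has decidable first-order theory exactly when it is virtually abelian. For equations, undecidability is known in particular families, among them free metabelian groups \cite{Rom}, nilpotent and free solvable groups \cite{DLS,GMO}, and wreath products \cite{Dong,CM}. We show that Noskov's dichotomy holds already for systems of equations once constraints are allowed. Our main results are the following.

\begin{thmletter}[Theorem \ref{thm:rat}]\label{A}
Let $G$ be a finitely generated virtually solvable group. Then $\DP(G,\Rat)$ is decidable if and only if $G$ is virtually abelian.
\end{thmletter}

Theorem \ref{A} cannot be deduced from the undecidability of a membership problem, since membership in rational subsets is decidable in lamplighter groups \cite{LSZ} and in $BS(1,n)$, $n\geq 2$ \cite{CCZ}.

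A group is \emph{quasi-linear} if it embeds in a finite direct product of linear groups, over fields of any characteristics. Polycyclic groups are linear, and finitely generated metabelian groups are quasi-linear \cite{Weh}.

\begin{thmletter}[Theorem \ref{thm:length}]\label{B}
Let $G$ be a finitely generated virtually solvable quasi-linear group. Then $\DP(G,\Len_\Sigma)$ is decidable for every finite generating set $\Sigma$ if and only if $G$ is virtually abelian.

If $G$ is not virtually abelian, then $\DP(G,\Len_\Sigma)$ is undecidable for every $\Sigma$ in each of the following cases:
\begin{enumerate}
\item $G$ is virtually torsion-free or, more generally, is not an extension of a torsion group by a virtually abelian group;
\item $G$ is an extension of an abelian torsion group by $\Z$.
\end{enumerate}
\end{thmletter}

Case (1) covers polycyclic groups and solvable linear groups of characteristic zero, so it includes the lattices of Sol and the groups $BS(1,n)$, $|n|\geq2$. Case (2) covers the lamplighter groups.

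The third theorem concerns abelian predicates and equations with no constraints.

\begin{thmletter}[Proposition \ref{prop:isolators}, Theorem \ref{thm:nilp}]\label{C}
Let $G$ be a finitely generated virtually solvable group.
\begin{enumerate}
\item Equality in $G^{\ab}\otimes\Q$ is definable by equations. In particular, if $G^{\ab}$ is torsion-free, then $\DP(G,\ab)$ and $\DP(G)$ are equivalent.
\item If $G$ has a virtually nilpotent quotient that is not virtually abelian, then $\DP(G)$ is undecidable.
\end{enumerate}
\end{thmletter}

For nilpotent quotients, (2) was known under the hypothesis that a suitable term of the lower central series is definable by equations, and hence for metabelian and for polycyclic groups; see \cite{GMO} and \cite[Theorem 1, Corollary 2]{CM}. Theorem \ref{C} removes this hypothesis for all solvable groups.

The three theorems share one group-theoretic tool, Lemma \ref{lem:tech}. If $G$ has finite commutator width, then $G'$ is definable by equations, a fact exploited in \cite{GMO} and discussed in \cite{CGL}. Rhemtulla \cite{Rhe} proved finite width for finitely generated solvable groups of derived length at most three. Lemma \ref{lem:tech} is a substitute valid in every derived length: a fixed power of each element of $G'$ is a product of boundedly many commutators.

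We rely on two recent undecidability results: Gambhir's theorem on word equations \cite{Gam}, and Hilbert's tenth problem for rings of integers \cite{KP,ABHS}. Our encoding of multiplication in Section \ref{sec:zero} starts from the idea, taken from \cite{BS,CG}, of reading the product $mn$ off an element $(b^mg)^n$ that commutes with $b^mg$. In a solvable group this yields only a congruence. We turn it into an equality by making the modulus large, a device long used for Hilbert's tenth problem (see for example \cite{DL}).

The paper is organised as follows. Section \ref{sec:prelim} contains definitions and the results we quote. The technical lemma is proved in Section \ref{sec:tech}. Theorems \ref{C}, \ref{A} and \ref{B} are proved in Sections \ref{sec:ab}, \ref{sec:rat} and \ref{sec:length} respectively. Section \ref{sec:end} lists the cases that our methods leave open.

\section{Preliminaries}\label{sec:prelim}

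We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The lower central series of $G$ is $\gamma_j(G)$. Generating sets are finite and symmetric, and $|g|=|g|_\Sigma$ is the word length. We use without further reference the standard theorems on nilpotent and solvable groups due to Schur, Baer, Hall, Kolchin and Mal'cev; see \cite{LR}.

\subsection{The Diophantine Problem with constraints}

Equations over $G$ may contain constants from $G$. A subset of $G$ is \emph{rational} if it is the image of a regular language over $\Sigma$. Finitely generated submonoids and subgroups are rational.

An instance of $\DP(G,\Rat)$ is a finite system of equations together with conditions $X\in R$, where $X$ is a variable and $R$ is rational. An instance of $\DP(G,\Len_\Sigma)$ is a finite system of equations together with linear equations over $\Z$ in the lengths of the variables. If $G$ is infinite, every natural number is a length, so linear inequalities can be expressed with slack variables. An instance of $\DP(G,\ab)$ is a finite system of equations together with equations in $G^{\ab}=G/G'$.

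\subsection{Interpretability}

A subset of $G^m$ is \emph{definable} (PE-definable, in the terminology of \cite{CG}) if it is defined by a formula built from equations by conjunction, disjunction and existential quantification. It is \emph{definable with lengths} if length constraints are also allowed. Such a formula is effectively equivalent to a finite disjunction of systems, so definable conditions may be added to an instance without affecting decidability.

In particular, if $N\trianglelefteq H\leq G$ are definable subgroups and $H$ is finitely generated, then $\DP(H/N)$ reduces to $\DP(G)$. In every reduction below the group is fixed, and the reduction may use finitely many constants that depend on it.

\subsection{Known decidability and undecidability results}

\begin{theorem}[\cite{CEL}]\label{thm:CEL}
If $G$ is finitely generated and virtually abelian, then $\DP(G,\Rat)$ is decidable, and $\DP(G,\Len_\Sigma)$ is decidable for every $\Sigma$.
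\end{theorem}

\begin{theorem}[{\cite[Theorem 5]{Gam}}]\label{thm:words}
It is undecidable whether a finite conjunction of word equations $U=V$ and length equalities $|U|=|V|$ has a solution in the free monoid $\{0,1\}^*$. Here $U$ and $V$ are words in letters and variables.
\end{theorem}

This result was also announced by Li; see \cite{Euc} for a short account.

\begin{theorem}\label{thm:H10}
Let $K$ be a number field with ring of integers $\OO_K$.
\begin{enumerate}
\item \textup{(\cite{KP,ABHS})} The subset $\Z$ is Diophantine over $\OO_K$.
\item \textup{(\cite{Rum}, \cite[Chapter 4]{Shl})} For each finite place of $K$, the set of elements integral at that place is Diophantine over $K$.
\end{enumerate}
\end{theorem}

Garreta, Miasnikov and Ovchinnikov \cite{GMO} proved that every finitely generated nilpotent group that is not virtually abelian interprets some ring $\OO_K$ by equations. With Theorem \ref{thm:H10}(1) this gives the following.

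\begin{theorem}\label{thm:GMO}
If $G$ is finitely generated, nilpotent and not virtually abelian, then $\DP(G)$ is undecidable.
\end{theorem}

In Section \ref{sec:zero} we will be able to construct solutions only from rational integers, while an arbitrary solution will return $S$-integers. The next lemma covers this gap. Call a system of ring equations \emph{simple} if each equation has the form $x=1$, $x+y=z$ or $xy=z$.

\begin{lemma}\label{lem:insep}
Let $K$ be a number field, $S$ a finite set of places containing the infinite ones, and $\OO_S$ the ring of $S$-integers. From a polynomial $P$ over $\Z$ one can compute a simple system $\mathcal P$ such that:
\begin{enumerate}
\item if $P$ has an integer zero, then $\mathcal P$ has a solution in $\Z$;
\item if $\mathcal P$ has a solution in $\OO_S$, then $P$ has an integer zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:H10}(1) we can compute a system $\mathcal P_0$ over $\OO_K$ that is solvable in $\OO_K$ exactly when $P$ has an integer zero. By Theorem \ref{thm:H10}(2) there is a polynomial $f(x,\mathbf y)$ over $\OO_K$ such that $x\in K$ is integral at all finite places in $S$ exactly when $f(x,\mathbf y)=0$ is solvable in $K$. Fix distinct rational primes $p,q$ lying below no place of $S$. For each variable $x$ of $\mathcal P_0$ add, in new variables, the polynomial equations
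\[
d^{\deg f}f(x,\mathbf y/d)=0,\qquad dw=(1+pr)(1+qr').
\]
Call the result $\mathcal P_1$.

In a solution over $\OO_S$ we have $d\neq0$, because $p$ and $q$ are not units. Hence each $x$ lies in $\OO_K$, and $P$ has an integer zero. Conversely, a solution of $\mathcal P_0$ in $\OO_K$ extends to one of $\mathcal P_1$ in $\OO_K$. Indeed, take for $d$ a positive integer that clears denominators, write $d=d_1d_2$ with $p\nmid d_1$ and $q\nmid d_2$, and choose integers $r,r'$ with $d_1\mid 1+pr$ and $d_2\mid 1+qr'$.

Now let $\omega_1,\dots,\omega_n$ be a $\Z$-basis of $\OO_K$. Substitute $\sum x_i\omega_i$ for each variable $x$ of $\mathcal P_1$, expand in the basis, and equate coefficients. The resulting system has integer coefficients. It is solvable in $\Z$ if $\mathcal P_1$ is solvable in $\OO_K$, and any solution of it in $\OO_S$ gives a solution of $\mathcal P_1$ in $\OO_S$. Finally, make it simple by adding variables.
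\end{proof}

\section{Bounded products of commutators in solvable groups}\label{sec:tech}

Let $g_1,\dots,g_r$ be elements of a group $G$ and let $N\leq G$. Write $W_k(N;g_1,\dots,g_r)$ for the set of products of at most $k$ elements of the form $[n,g_i]^{\pm1}$ with $n\in N$. If $N$ is definable, then $x\in W_k(N;g_1,\dots,g_r)$ is a definable relation in $x,g_1,\dots,g_r$.

The idea of the following proof is to replace a nilpotent group of class two by a module, as in Baer's correspondence \cite{Baer}. That correspondence requires division by two, and we avoid this by passing to powers.

\begin{lemma}[Technical lemma]\label{lem:tech}
For all $r,d\geq1$ there is an integer $k$ with the following property, where $e=4^{d-1}$. Let $G=\langle g_1,\dots,g_r\rangle$, and let $N\trianglelefteq G$ be solvable of derived length at most $d$. Then $x^e\in W_k(N;g_1,\dots,g_r)$ for every $x\in[N,G]$.
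\end{lemma}

\begin{proof}
The augmentation ideal $I$ of $\Z G$ is generated as a left ideal by the $g_i-1$. So for every right $\Z G$-module $E$ we have
\begin{equation}\label{eq:aug}
EI=E(g_1-1)+\dots+E(g_r-1).
\end{equation}
In particular $[A,G]\subseteq W_r(A;g_1,\dots,g_r)$ for every abelian normal subgroup $A$. This proves the case $d=1$.

Let $d\geq2$. Let $B=N^{(d-2)}$ be the indicated term of the derived series, and let $A=B'$, which is abelian. We claim that
\begin{equation}\label{eq:claim}
a^4\in W_{4r}(B;g_1,\dots,g_r)\,[A,G]\qquad\text{for all }a\in A.
\end{equation}
To prove this we may assume $[A,G]=1$. Then $A$ is central in $G$, and we write it additively. The commutator map $B\times B\to A$ is bilinear, alternating and $G$-invariant.

By bilinearity, the rule
\[
(x,a)(y,a')=(xy,\ a+a'-[x,y])
\]
makes $B\times A$ a group. The pairs $(a,-2a)$ with $a\in A$ form a central subgroup; let $E$ be the quotient by it. If $c=[x,y]$, then
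\[
(x,0)(y,0)=(yxc,-c)=(yx,c)(c,-2c)=(y,0)(x,0)(c,-2c),
\]
so $E$ is abelian. It is a $\Z G$-module under $(x,a)^g=(x^g,a)$. The map $a\mapsto(1,a)$ embeds $A$ in $E$ as a trivial submodule, and $E/A\cong B/A$. Let $\ell(x)\in E$ be the class of $(x,0)$. Then
\begin{equation}\label{eq:log}
\ell(xy)=\ell(x)+\ell(y)+[x,y],\qquad \ell(x^{-1})=-\ell(x),\qquad \ell(a)=2a\quad(a\in A).
\end{equation}

For $x,y\in B$ we get $\ell(x)^y-\ell(x)=\ell(x[x,y])-\ell(x)=2[x,y]$. Hence $2A\subseteq EI$. Given $a\in A$, equation \eqref{eq:aug} therefore provides $x_1,\dots,x_r\in B$ with
\[
2a=\sum_{i=1}^r\bigl(\ell(x_i^{g_i})-\ell(x_i)\bigr).
\]
Let $y_1,\dots,y_{2r}$ be the sequence $x_1^{-1},x_1^{g_1},\dots,x_r^{-1},x_r^{g_r}$, and put
\[
u=y_1\cdots y_{2r}=\prod_i[x_i,g_i],\qquad v=y_1^{-1}\cdots y_{2r}^{-1}=\prod_i[x_i^{-1},g_i],\qquad z=\sum_{j<l}[y_j,y_l].
\]
By \eqref{eq:log} and bilinearity, $\ell(u)=2a+z$ and $\ell(v)=-2a+z$. Both lie in $A$, so $u,v\in A$, and hence $2u-2v=\ell(u)-\ell(v)=4a$. In multiplicative notation $a^4=u^2v^{-2}$, which proves \eqref{eq:claim}.

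We return to the original group $G$. Let $x\in[N,G]$, and let $e',k'$ be the constants for $d-1$. By induction applied to $G/A$ we have $x^{e'}=wa$ with $w\in W_{k'}(N;g_1,\dots,g_r)$ and $a\in A$. Then $x^{4e'}\in w^4a^4[A,G]$. By \eqref{eq:claim} and the case $d=1$, we may take $k=4k'+5r$.
\end{proof}

\section{Abelian predicates and nilpotent quotients}\label{sec:ab}

For a finitely generated group $G$, let $I_j(G)$ be the preimage of the torsion subgroup of $G/\gamma_j(G)$. It contains $\gamma_j(G)$ with finite index, and $G/I_j(G)$ is torsion-free nilpotent. In a torsion-free nilpotent group an element with a central power is central, so $[I_j(G),G]\leq I_{j+1}(G)$. Note that $I_2(G)$ is the kernel of $G\to G^{\ab}\otimes\Q$.

\begin{proposition}\label{prop:isolators}
If $G$ is finitely generated and virtually solvable, then every $I_j(G)$ is definable.
\end{proposition}

\begin{proof}
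Write $I_j=I_j(G)$, so that $I_1=G$. Suppose that $I_j$ is definable. Let $N$ be its intersection with a solvable normal subgroup of finite index in $G$.

We claim that $[N,G]$ has finite index in $I_{j+1}$. The group $Q=G/[N,G]$ is a central extension of the virtually nilpotent group $G/N$. So it is virtually nilpotent, and all its subgroups are finitely generated. The image $J$ of $I_j$ contains a central subgroup of $Q$ with some finite index $m$. Thus $J'$ is finite by Schur's theorem. Modulo $J'$ we have $[y,g]^m=[y^m,g]=1$ for $y\in J$ and $g\in Q$, so $[J,Q]$ is finite. Since $\gamma_{j+1}(G)\leq[I_j,G]\leq I_{j+1}$, the claim follows.

Let $n=|I_{j+1}:[N,G]|$, let $g_1,\dots,g_r$ generate $G$, and take $e,k$ from Lemma \ref{lem:tech} for $N$. Then
\[
x\in I_{j+1}\iff x^{ne}\in W_k(I_j;g_1,\dots,g_r).
\]
The forward implication is the lemma. For the converse, the set on the right lies in $I_{j+1}$, and $G/I_{j+1}$ is torsion-free.
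\end{proof}

The case $j=2$ is Theorem \ref{C}(1).

\begin{theorem}\label{thm:nilp}
Let $G$ be a finitely generated virtually solvable group with a virtually nilpotent quotient that is not virtually abelian. Then $\DP(G)$ is undecidable.
\end{theorem}

\begin{proof}
Choose a solvable normal subgroup $H=\langle h_1,\dots,h_r\rangle$ of finite index whose image in the given quotient is nilpotent. If $\gamma_2(H)/\gamma_3(H)$ were finite, every nilpotent quotient of $H$ would have finite derived subgroup and so be virtually abelian. Hence the torsion-free nilpotent group $\bar H=H/I_3(H)$ is not abelian. Let $\Lambda=H/I_2(H)$, and let $G_1\geq H$ be the kernel of the action of $G$ on $\Lambda$.

We first show that $G_1$ is definable. Take $e,k$ from Lemma \ref{lem:tech}, applied to the group $H$ with $N=H$. For $n\in G$, the image of $[n,h_i]$ in $\Lambda$ depends only on $i$ and the coset $nH$. So the set $W=W_k(G;h_1,\dots,h_r)\subseteq H$ has finite image in $\Lambda$. Choose a positive multiple $m$ of $|I_2(H):H'|$ such that this image meets $m\Lambda$ only in $0$. Then
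\[
x\in G_1\iff [x,h_i]^{me}\in W\ \text{ for } i=1,\dots,r.
\]
Indeed, if $x\in G_1$ then $[x,h_i]^m\in H'$, and the lemma applies. Conversely, the right-hand side forces each $[x,h_i]$ to vanish in the torsion-free group $\Lambda$.

The commutator map of $\bar H$ factors through $\Lambda\times\Lambda$, and its values generate a subgroup of finite index in the torsion-free abelian group $I_2(H)/I_3(H)$. So $G_1$ centralises this group as well. Thus $\bar H$ lies in the second centre of $Q=G_1/I_3(H)$, and $\gamma_3(Q)$ is finite by Baer's theorem. It follows that $\bar H$ embeds in $Q/I_3(Q)$, which is a quotient of $G_1/I_3(G_1)$.

The nilpotent group $G_1/I_3(G_1)$ is therefore not virtually abelian. By Proposition \ref{prop:isolators} its Diophantine Problem reduces to $\DP(G_1)$, and hence to $\DP(G)$. Now apply Theorem \ref{thm:GMO}.
\end{proof}

\section{Rational constraints}\label{sec:rat}

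Rosenblatt \cite{Ros} proved that a finitely generated solvable group that is not virtually nilpotent contains a free monoid of rank two. We need the length function of that monoid to extend to a homomorphism, so we go through the standard argument.

\begin{lemma}\label{lem:monoid}
Let $G$ be finitely generated and virtually solvable, but not virtually nilpotent. Then there are $a,b\in G$ such that $a,b$ freely generate a free monoid, $\langle a,b\rangle$ is solvable, and some homomorphism $\chi\colon\langle a,b\rangle\to\Z$ has $\chi(a)=\chi(b)=1$.
\end{lemma}

\begin{proof}
We may assume that $G$ is solvable. We will take $a=t$ and $b=ct$, where $\chi(t)=1$ and $\chi(c)=0$. Put $c_i=t^ict^{-i}$. A positive word of length $n$ in $a,b$ equals $c_0^{\varepsilon_0}\cdots c_{n-1}^{\varepsilon_{n-1}}t^n$, where $\varepsilon_i\in\{0,1\}$ records its letters. Words of different lengths are separated by $\chi$.

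Suppose that $G$ is not polycyclic. Refine the derived series by cyclic steps until the first subgroup that is not finitely generated. This gives a finitely generated subgroup and an epimorphism $\chi$ from it to $\Z$ whose kernel is not finitely generated. Choose $t$ with $\chi(t)=1$. The kernel is generated by the $\langle t\rangle$-conjugates of finitely many elements. So for one of these elements, $c$, the group $\langle c_i:i\in\Z\rangle$ is not finitely generated.

The two sides of a shortest relation between positive words would have the same length $n$, different first letters and different last letters. This gives $c_0\in\langle c_1,\dots,c_{n-1}\rangle$ and $c_{n-1}\in\langle c_0,\dots,c_{n-2}\rangle$. Conjugating by powers of $t$, we find that every $c_i$ lies in $\langle c_0,\dots,c_{n-1}\rangle$, a contradiction.

Suppose now that $G$ is polycyclic. After passing to finite index, $N=G'$ is nilpotent. If all eigenvalues of all elements of $G$ on $(N/N')\otimes\C$ were roots of unity, then a subgroup of finite index containing $N$ would act nilpotently on $N/N'$, and it would be nilpotent by Hall's theorem. So by Kronecker's theorem some $t\in G$ has an eigenvalue of modulus greater than one.

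Replacing $t$ by a power, we obtain $\theta\in\C$ with $|\theta|\geq2$ and a non-zero homomorphism $\pi\colon N\to\C$ with $\pi(tzt^{-1})=\theta\pi(z)$. Choose $c\in N$ with $\pi(c)\neq0$. The element $t$ has infinite order modulo $N$, which gives $\chi$. The sums $\sum_{i<n}\varepsilon_i\theta^i$ are pairwise distinct, which gives freeness.
\end{proof}

\begin{theorem}\label{thm:rat}
Let $G$ be a finitely generated group containing a finitely generated virtually solvable subgroup $H$ that is not virtually abelian. Then $\DP(G,\Rat)$ is undecidable. Consequently a finitely generated virtually solvable group has decidable $\DP(G,\Rat)$ if and only if it is virtually abelian.
\end{theorem}

\begin{proof}
The subgroup $H$ is rational. If it is virtually nilpotent, we restrict all variables to $H$ and apply Theorem \ref{thm:nilp}.

Otherwise take $a,b\in H$ and $\chi$ from Lemma \ref{lem:monoid}. Let $P=\langle a,b\rangle$ and $c=ab^{-1}$, so that $\ker\chi=\langle c\rangle P'$. Take $e,k$ from Lemma \ref{lem:tech}, applied to the group $P$ with $N=P$. For $u,v\in P$ we then have
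\[
\chi(u)=\chi(v)\iff (uv^{-1}z)^e\in W_k(P;a,b)\ \text{ for some }z\in\langle c\rangle.
\]
The right-hand side is expressed by equations and the rational constraints $P$ and $\langle c\rangle$. The free monoid $\{a,b\}^*$ is also rational, and $\chi$ restricts to its length function. So the problem in Theorem \ref{thm:words} reduces to $\DP(G,\Rat)$.

The last assertion follows with Theorem \ref{thm:CEL}.
\end{proof}

\section{Length constraints}\label{sec:length}

\subsection{Preliminaries on quasi-linear groups}\label{sec:ql}

Let $G$ be finitely generated, virtually solvable and quasi-linear. Finitely generated fields of characteristic zero embed in $\C$. So we may assume $G\leq\GL_n(\C)\times G_+$, where $G_+$ is a finite product of general linear groups over algebraically closed fields of positive characteristic. Let $e_+$ be a common exponent for the unipotent elements of $G_+$.

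After conjugation, some normal subgroup $G_1$ of finite index in $G$ is triangular in every factor. Shrinking $G_1$, we may assume that its complex diagonal entries generate a torsion-free subgroup of $\C^*$. The group $G_1'$ is unipotent, hence nilpotent, and $G/G_1'$ is virtually abelian. Therefore $G$ has a largest nilpotent normal subgroup $F\geq G_1'$.

Let $U$ be the torsion subgroup of $F$. It has finite exponent, because $U\cap G_1'$ has exponent dividing $e_+$ and has finite index in $U$.

\begin{lemma}\label{lem:definable}
The subgroups $F$ and $U$, and the centraliser of any subset of $G$, are definable. There is a definable normal subgroup $H\geq F$ of finite index such that $H/F$ is free abelian.
\end{lemma}

\begin{proof}
By Hilbert's basis theorem, applied in each factor, any family of equations over $G$ in one variable is equivalent to a finite subfamily. This deals with centralisers. It also deals with $F$: if $F$ has class $c$, then $x\in F$ exactly when $[x^{g_0},\dots,x^{g_c}]=1$ for all $g_0,\dots,g_c\in G$. The subgroup $U$ is cut out of $F$ by one equation, since it has finite exponent.

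Let $B$ be an abelian normal subgroup of finite index in $G/F$, and let $A$ be the centre of the centraliser of $B$. Then $A$ is abelian, normal and of finite index, and it is the centraliser of a finite set. For suitable $m$, the $m$-th powers in $A$ form a free abelian group. Let $H$ be its preimage.
\end{proof}

We will use the following computation twice.

\begin{lemma}\label{lem:commute}
Let $P$ be a group, $K$ a field, and $\lambda\colon P\to K^*$ a homomorphism. Let $\delta\colon P\to K$ satisfy
\begin{equation}\label{eq:cocycle}
\delta(xy)=\lambda(y)\delta(x)+\delta(y).
\end{equation}
Suppose that $[w,g]=[u,zg]=1$ and $\lambda(z)=\lambda(w^{-1}u)=1$. Then
\[
(\lambda(g)-1)\,\delta(w^{-1}u)=\lambda(g)(\lambda(w)-1)\,\delta(z).
\]
\end{lemma}

\begin{proof}
If $x$ and $y$ commute, then $(\lambda(y)-1)\delta(x)=(\lambda(x)-1)\delta(y)$. Apply this to the pairs $(u,zg)$ and $(w,g)$ and subtract. Then use $\delta(u)-\delta(w)=\delta(w^{-1}u)$ and $\delta(zg)-\delta(g)=\lambda(g)\delta(z)$.
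\end{proof}

\subsection{The characteristic zero case}\label{sec:zero}

We keep the notation of Section \ref{sec:ql}.

\begin{proposition}\label{prop:zero}
If $G/U$ is not virtually nilpotent, then $\DP(G,\Len_\Sigma)$ is undecidable for every $\Sigma$, even for instances with a single length constraint.
\end{proposition}

\noindent\textbf{Outline of the proof.}
Elements of $F$ represent $S$-integers of a number field, and an element $g\in H$ acts on them as multiplication by an $S$-unit $\lambda(g)$. Equations can check a product modulo $\lambda(g)-1$ (Lemma \ref{lem:mult}). Short elements represent numbers of small height, so the check is exact if the modulus is large enough. The difficulty is that a long element $g$ need not give a large modulus. Lemma \ref{lem:ruler} provides a definable family of elements whose lengths do bound heights from below.

\medskip
For the rest of Section \ref{sec:zero} assume that $G/U$ is not virtually nilpotent, and fix $\Sigma$. Let $\Lambda=H/F$ and $M=(F/F')\otimes\Q$. Since $\Lambda$ is finitely presented, $M$ is a finitely generated $\Q\Lambda$-module.

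Let $\mathfrak m$ be a maximal ideal of $\Q\Lambda$ containing the annihilator of $M$. Then $K_{\mathfrak m}=\Q\Lambda/\mathfrak m$ is a number field, and $M/M\mathfrak m\neq0$ by Nakayama's lemma. We obtain a character $\lambda\colon H\to K_{\mathfrak m}^*$, trivial on $F$, and a non-zero homomorphism $\pi\colon F\to K_{\mathfrak m}$ with
\begin{equation}\label{eq:weight}
\pi(z^h)=\lambda(h)\pi(z)\qquad(z\in F,\ h\in H).
\end{equation}
We call such a character $\lambda$ a \emph{weight}.

Let $\Gamma_0\leq H$ consist of the elements on which every weight is a root of unity. As $\Lambda$ has finite rank, this condition need only be checked for finitely many weights $\lambda_1,\dots,\lambda_r$, each with infinite image. Let $\pi_1,\dots,\pi_r$ be corresponding homomorphisms, and regard all these maps as taking values in one number field $K$.

A rational vector space is not a finite union of proper subspaces. So we can choose $s\in H$ such that every $\lambda_i(s)$ has infinite order, and $b\in F$ such that every $\pi_i(b)$ is non-zero. Rescale so that $\pi_i(b)=1$. The map
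\[
\delta_i\colon H\to K,\qquad \delta_i(h)=\frac{\pi_i([h,s])}{\lambda_i(s)-1},
\]
extends $\pi_i$. It satisfies \eqref{eq:cocycle} for $\lambda_i$, because $[xy,s]=[x,s]^y[y,s]$.

Since $H$ is finitely generated, there is a finite set $S$ of places of $K$, containing the infinite places and those above $2$, such that $\lambda_i(H)\subseteq\OO_S^*$ and $\delta_i(H)\subseteq\OO_S$ for all $i$. Normalise absolute values so that the product formula holds. For $x\in\OO_S$ put
\[
\hgt(x)=\sum_{v\in S}\log\max(1,|x|_v),\qquad \nu(x)=\sum_{v\in S}\log|x|_v\quad(x\neq0).
\]
We have $0\leq\nu(x)\leq\hgt(x)$ and $\nu(xy)=\nu(x)+\nu(y)$. Hence
\begin{equation}\label{eq:divide}
\text{if $y$ divides $x\neq0$ in $\OO_S$, then }\nu(y)\leq\hgt(x).
\end{equation}
An element $z\in F$ is a product of $O(|z|)$ generators of $H$, because $H$ has finite index. Expanding by \eqref{eq:cocycle}, we find a constant $c_1$ with
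\begin{equation}\label{eq:height}
\hgt(\pi_i(z))\leq c_1(1+|z|)\qquad(z\in F).
\end{equation}

\begin{lemma}\label{lem:ruler}
We have $r\geq1$. There are $t\in H$, $b_0\in F$ and a constant $c_2$ such that the conjugates $b_0^{t^m}$, $m\in\Z$, are pairwise distinct, and
\[
|b_0^T|\leq c_2\bigl(1+\max_i\hgt(\lambda_i(T))\bigr)\qquad\text{for all }T\in C_H(t).
\]
\end{lemma}

\begin{proof}
Let $N$ be generated by the $e_+$-th powers of the elements of $G_1'$. It is a normal subgroup of $G$, contained in $F$, and it consists of unipotent elements of $\GL_n(\C)\times1$. Let $\mathfrak n$ be the $\Q$-span of $\log N$ in the complex matrices. This is the rational Mal'cev Lie algebra of $N$, and each of its elements has a positive integer multiple in $\log N$. It contains the logarithm of the complex component of every element of $G_1'$.

\emph{Choice of $t$.} Suppose that every element of $H_1=H\cap G_1$ acted unipotently on $\mathfrak n$. By Kolchin's theorem $H_1$ would then act nilpotently on $\exp\mathfrak n$, so the complex projection of $H_1$ would be nilpotent. Some $\gamma_j(H_1)$ would lie in $G_1'\cap(1\times G_+)\leq U$, contrary to our assumption on $G/U$.

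So some $t\in H_1$ does not act unipotently, and $V=(\Ad t-1)^{n^2}\mathfrak n$ is non-zero. The eigenvalues of $\Ad t$ on the complex span of $V$ are ratios of diagonal entries and differ from $1$, so they are not roots of unity. Thus every non-zero vector of $V$ has an infinite $\langle t\rangle$-orbit. The group $C=C_H(t)$ preserves $V$.

\emph{A subgroup that acts unipotently.} Let $h\in\Gamma_0$, and let $\mathfrak p$ be a minimal prime over the annihilator of $M$. If the image of $h$ in $\Q\Lambda/\mathfrak p$ were transcendental, then by Chevalley's theorem all but finitely many integers would occur as values of weights at $h$. So this image is algebraic. It then generates a field, which embeds in every residue field, so it is a root of unity. Hence some power of $h$ acts unipotently on $M$.

As $\Gamma_0/F$ is finitely generated abelian, there is a subgroup $\Gamma\geq F$ of finite index in $\Gamma_0$ all of whose elements act unipotently on $M$. The rational Mal'cev Lie algebra of $F/U$ contains $\mathfrak n$, and its lower central factors are quotients of tensor powers of $M$. So every element of $\Gamma$ acts unipotently on $\mathfrak n$. No positive power of $t$ does so, whence $\Gamma_0\neq H$ and $r\geq1$.

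\emph{Choice of $b_0$.} By Kolchin's theorem, every product of $n^2$ operators $\Ad h-1$ with $h\in\Gamma$ vanishes on $\mathfrak n$. Therefore $C\cap\Gamma$ fixes a non-zero vector of $V$. A positive multiple of this vector is $\log b_0$ for some $b_0\in N$. The conjugates $b_0^{t^m}$ are distinct, and $b_0^T$ depends only on the image of $T$ in the finitely generated abelian group $\bar C=C/(C\cap\Gamma)$.

Lifting generators of $\bar C$, we see that $|b_0^T|$ is bounded linearly in the word length of that image. The homomorphism $T\mapsto(\log|\lambda_i(T)|_v)_{i,v}$ has finite kernel on $\bar C$, and it has discrete image by the $S$-unit theorem. So this word length is in turn bounded linearly in $\max_i\hgt(\lambda_i(T))$.
\end{proof}

A unit of large height may be very close to $1$ at some place. We deal with this by using several moduli at once.

\begin{lemma}\label{lem:shift}
Let $\sigma\in\OO_S^*$ have infinite order. There is a constant $c_3$ such that for every $\theta\in\OO_S^*$, some $j\in\{0,\dots,|S|\}$ satisfies $\theta\sigma^j\neq1$ and $\nu(\theta\sigma^j-1)\geq\hgt(\theta)-c_3$.
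\end{lemma}

\begin{proof}
Put $y_j=\theta\sigma^j-1$. For $j\neq l$ we have
\[
y_j-y_l=\theta(\sigma^j-\sigma^l),\qquad \sigma^ly_j-\sigma^jy_l=\sigma^j-\sigma^l.
\]
So there is $\varepsilon>0$, independent of $\theta$, with $\max(|y_j|_v,|y_l|_v)\geq\varepsilon\max(1,|\theta|_v)$ for all $v\in S$ and $0\leq j<l\leq|S|$. Thus at each place of $S$ the inequality $|y_j|_v\geq\varepsilon\max(1,|\theta|_v)$ fails for at most one $j$. Some $j$ satisfies it at every place of $S$.
\end{proof}

We now encode multiplication. Take $e,k$ from Lemma \ref{lem:tech} for two generators and the derived length of $F$. For $g\in H$ let
\[
D(g)=\{y\in F: y^e\in W_k(F;g,b)\}.
\]
For $g\in H$ and $z_1,z_2,z_3\in F$, let $\Mult(g;z_1,z_2,z_3)$ be the following definable condition: there exist $u,v,w\in H$ with
\[
[w,g]=[u,bg]=[v,z_1g]=1,\qquad z_2^{-1}w^{-1}u\in D(g),\qquad z_3^{-1}w^{-1}v\in D(g).
\]

\begin{lemma}\label{lem:mult}
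Let $g\in H$.
\begin{enumerate}
\item $\Mult(g;b^{m_1},b^{m_2},b^{m_1m_2})$ holds for all $m_1,m_2\in\Z$.
\item If $\Mult(g;z_1,z_2,z_3)$ holds and $\lambda_i(g)\neq1$, then $\lambda_i(g)-1$ divides $\pi_i(z_3)-\pi_i(z_1)\pi_i(z_2)$ in $\OO_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P=\langle g,b\rangle$, and let $Q\leq F$ be the normal closure of $b$ in $P$. Then $P'=[Q,P]$, so $P'\subseteq D(g)$ by Lemma \ref{lem:tech}. Take $w=g^{m_2}$, $u=(bg)^{m_2}$ and $v=(b^{m_1}g)^{m_2}$. The commutation relations hold. The two elements required to lie in $D(g)$ have exponent sum zero in both $g$ and $b$, so they lie in $P'$.

(2) Omit the index $i$ and put $\theta=\lambda(g)$. For $y\in F$, equation \eqref{eq:weight} gives $\pi([y,g])=(\theta-1)\pi(y)$ and $\pi([y,b])=0$. Since $e$ is a power of $2$, it is a unit of $\OO_S$, so $\pi(D(g))\subseteq(\theta-1)\OO_S$. The elements $w^{-1}u$ and $w^{-1}v$ lie in $F$. With $\kappa=\theta(\lambda(w)-1)/(\theta-1)$, Lemma \ref{lem:commute} gives
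\[
\pi(w^{-1}u)=\kappa,\qquad \pi(w^{-1}v)=\kappa\,\pi(z_1).
\]
Thus $\kappa\in\OO_S$, and modulo $\theta-1$ we have $\kappa\equiv\pi(z_2)$ and $\kappa\pi(z_1)\equiv\pi(z_3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Given an integer polynomial $P$, compute the simple system $\mathcal P$ of Lemma \ref{lem:insep}. Introduce a variable $T\in C_H(t)$, and a variable $z_x\in F$ for each variable $x$ of $\mathcal P$. Translate $x=1$ as $z_x=b$, and $x+y=x'$ as $z_xz_y=z_{x'}$. Translate $xy=x'$ as
\[
\bigwedge_{j=0}^{|S|}\Mult(Ts^j;z_x,z_y,z_{x'}).
\]
Put $\rho=1+\sum_x|z_x|$, and add the single length constraint
\begin{equation}\label{eq:constraint}
|b_0^T|\geq c_*\rho.
\end{equation}
The integer $c_*$ is chosen below and depends only on $G$ and $\Sigma$.

Suppose that $P$ has an integer zero. Let $(m_x)$ be an integer solution of $\mathcal P$, and put $z_x=b^{m_x}$. By Lemma \ref{lem:ruler}, some power $T$ of $t$ satisfies \eqref{eq:constraint}. The multiplication conditions hold by Lemma \ref{lem:mult}(1), and the other equations are immediate.

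Conversely, suppose that the group instance has a solution. Choose $i$ maximising $\hgt(\lambda_i(T))$. By \eqref{eq:constraint} and Lemmas \ref{lem:ruler} and \ref{lem:shift}, there is $j\in\{0,\dots,|S|\}$ such that $\theta=\lambda_i(Ts^j)\neq1$ and
\[
\nu(\theta-1)\geq c_*\rho/c_2-1-c_3,
\]
where $c_3$ is chosen to work for all of $\lambda_1(s),\dots,\lambda_r(s)$.

For an equation $xy=x'$ of $\mathcal P$, put $\Delta=\pi_i(z_{x'})-\pi_i(z_x)\pi_i(z_y)$. By \eqref{eq:height} we have $\hgt(\Delta)\leq c_4\rho$ for a constant $c_4$. By Lemma \ref{lem:mult}(2), $\theta-1$ divides $\Delta$. If $c_*>c_2(c_4+c_3+1)$, then $\nu(\theta-1)>\hgt(\Delta)$, and so $\Delta=0$ by \eqref{eq:divide}. Hence $(\pi_i(z_x))$ solves $\mathcal P$ in $\OO_S$, and $P$ has an integer zero.

This reduces Hilbert's tenth problem to $\DP(G,\Len_\Sigma)$.
\end{proof}

\begin{remark}
The proof uses word length only up to multiplicative and additive constants. So Proposition \ref{prop:zero} holds for inequalities in any function on $G$ that is comparable to word length in this sense.
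\end{remark}

\subsection{Groups that are virtually abelian modulo torsion}

When $G/U$ is virtually abelian, the preceding argument has no weights of infinite image to work with. Instead we choose generators for which a free monoid is definable with lengths.

\begin{proposition}\label{prop:torsion}
In the notation of Section \ref{sec:ql}, suppose that $G/U$ is virtually abelian and $G$ is not. Then $\DP(G,\Len_\Sigma)$ is undecidable for some $\Sigma$.
\end{proposition}

\begin{proof}
If $G$ were virtually nilpotent, then $U$ would be finite and $G$ would be virtually abelian. So $G$ is not virtually nilpotent. Choose a normal subgroup $G_2\geq U$ of finite index with $G_2/U$ free abelian. By Lemma \ref{lem:monoid}, some $x,y\in G_2$ generate a free monoid. Then $a=xy$ and $b=yx$ also generate a free monoid, and $aU=bU\neq U$.

The centre $Z$ of $C_G(a)$ is a centraliser, so it is definable by Lemma \ref{lem:definable}. Let $m$ be the product of $|G:G_2|$ and the exponent of $U$, and let $L=\{z^m:z\in Z\}$. This is a definable abelian subgroup of $G_2$ containing $a^m$. If $z^m\in U$, then $z^{|G:G_2|}$ is a torsion element of $G_2$, so it lies in $U$ and $z^m=1$. Thus $L\cap U=1$.

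\emph{The generating set.} The virtually abelian group $G/U$ acts by affine maps on $V=(G_2/U)\otimes\R$, with $G_2/U$ acting by the natural translations. Write the action as $g\cdot v=\varphi(g)v+\tau(g)$. The group $\Phi=\varphi(G)$ is finite, and
\begin{equation}\label{eq:affine}
\tau(gh)=\tau(g)+\varphi(g)\tau(h).
\end{equation}
Identify $L$ with the lattice $\tau(L)$, and let $L_\R$ be its real span.

Fix a $\Phi$-invariant Euclidean norm on $V$, and a rational basis consisting of vectors shorter than $\tau(a)$. Let $\Pi$ be the convex hull of the images of $\tau(a)$ and of this basis under $\pm\Phi$. It is a rational, symmetric, $\Phi$-invariant polytope with $0$ in its interior, and $\tau(a)$ is a vertex.

Let $\Sigma_0$ be any generating set. Choose a multiple $m'$ of $m$ such that $\tau(\Sigma_0)$ lies in the interior of $m'\Pi$ and the vertices of $m'\Pi\cap L_\R$ lie in $L$. Replace $a,b$ by $a^{m'},b^{m'}$, so that $a$ becomes one of these vertices. Let $\Sigma$ consist of $\Sigma_0$, these vertices, and $b^{\pm1}$. Let $\|\cdot\|$ be the norm with unit ball $m'\Pi$. There is a constant $c$ such that
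\begin{equation}\label{eq:norm}
\|\tau(g)\|\leq|g|\quad(g\in G),\qquad |v|\leq\|v\|+c\quad(v\in L).
\end{equation}
The first inequality follows from \eqref{eq:affine}. For the second, write $v$ as a non-negative combination of the vertices with coefficient sum $\|v\|$, and round the coefficients down. In particular every positive word of length $l$ in $a,b$ has $\Sigma$-length $l$.

\emph{The free monoid.} We claim that
\begin{equation}\label{eq:monoid}
\{a,b\}^*=\{w\in G:\ w\in a^lU\text{ and }|w|=|a^l|\text{ for some }l\geq0\}.
\end{equation}
We have just seen the inclusion from left to right. Conversely, let $w=s_1\cdots s_l\in a^lU$ with $s_i\in\Sigma$. Then
\[
l\,\tau(a)=\sum_{i=1}^l\varphi(s_1\cdots s_{i-1})\tau(s_i).
\]
Each summand lies in the unit ball, of which $\tau(a)$ is an extreme point, so each equals $\tau(a)$. The only generators $s$ with $\tau(s)=\tau(a)$ are $a$ and $b$, and $\varphi(a)=\varphi(b)=1$. By induction on $i$, every $s_i$ is $a$ or $b$.

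\emph{The ray $\{a^l:l\geq0\}$.} It remains to define this set with lengths. We write $L$ additively. On $L_\R$ the norm is the maximum of the linear functionals associated with the facets of the unit ball. Let $f_1,\dots,f_k$ be those that equal $1$ at $a$. They span the dual of $L_\R$, since $a$ is a vertex.

For each $j$ choose $p_j\in L$, far out in the interior of the cone over the $j$-th facet, so that $\|p_j\|=f_j(p_j)$ is an integer and $f(p_j)<\|p_j\|-c$ for every other facet functional $f$. The set
\[
Y=\{v\in L:\ |v+p_j|\geq|v|+\|p_j\|\text{ for }j=1,\dots,k\}
\]
is definable with lengths. It contains $la$ for $l\geq0$, because $|la+p_j|\geq f_j(la+p_j)=l+\|p_j\|$.

Let $v\in Y$. By \eqref{eq:norm} we have $\|v+p_j\|\geq\|v\|+\|p_j\|-c$. A facet functional attaining $\|v+p_j\|$ must therefore be $f_j$, and so $\|v\|-c\leq f_j(v)\leq\|v\|$. As the $f_j$ span the dual, $v-\|v\|a$ is bounded. Thus $Y$ lies within bounded distance of the ray through $a$.

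It follows that for a sufficiently large and divisible integer $q$, every element of $Y\cap qL$ is a non-negative integer multiple of $a$. Hence
\[
\{la:l\geq0\}=\bigcup_{i=0}^{q-1}\bigl(ia+(Y\cap qL)\bigr)
\]
is definable with lengths. By \eqref{eq:monoid}, so is the free monoid $\{a,b\}^*$, and its length function is the restriction of $|\cdot|_\Sigma$. Theorem \ref{thm:words} completes the proof.
\end{proof}

\subsection{Lamplighter groups}

For groups of lamplighter type the generating set can be arbitrary. We represent letters by elements so long that the errors caused by the choice of generators are smaller than one letter.

\begin{proposition}\label{prop:lamp}
Let $G$ be finitely generated, and let $\chi\colon G\to\Z$ be an epimorphism whose kernel $A$ is an infinite abelian torsion group. Then $\DP(G,\Len_\Sigma)$ is undecidable for every $\Sigma$.
\end{proposition}

\begin{proof}
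The group $A$ is a finitely generated $\Z[X^{\pm1}]$-module, so it has finite exponent $m$. Hence $A=\{g\in G:g^m=1\}$ is definable. For some prime $p$ the module $A/pA$ is infinite, and so it maps onto $\mathbb F_p[X^{\pm1}]$. This gives $b\in A$ and a homomorphism $\pi\colon A\to\mathbb F_p[X^{\pm1}]$ with $\pi(b)=1$ and $\pi(z^g)=X^{\chi(g)}\pi(z)$. Since $G$ splits over $A$, the map $\pi$ extends to $\delta\colon G\to\mathbb F_p[X^{\pm1}]$ satisfying \eqref{eq:cocycle} with $\lambda(g)=X^{\chi(g)}$.

\emph{Arithmetic on exponents.} Choose $t\in\Sigma$ with $d=\chi(t)$ maximal. Then $d>0$ and $|t^y|=|y|$. If $T$ commutes with $t$, then $T^dt^{-\chi(T)}\in A$, so $T^{dm}=t^{m\chi(T)}$. The definable set $\{T^{dm}:T\in C_G(t)\}$ therefore lies between $\langle t^{dm}\rangle$ and $\langle t\rangle$, and finitely many of its translates make up $\langle t\rangle$.

Moreover $y\geq0$ exactly when $|t^{y+1}|=|t^y|+1$. So we may use integer variables $y$, represented by $t^y$, with addition and order. For $x>0$ we also have
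\[
x\mid y\iff\text{some }u\in t^yA\text{ commutes with }bt^x.
\]
If $x\mid y$, take $u=(bt^x)^{y/x}$. Conversely, Lemma \ref{lem:commute} with $g=t^x$ and $w=t^y$ shows that $X^{dx}-1$ divides $X^{dy}-1$, so $x\mid y$.

\emph{Supports.} For $g\in t^yA$ put $f(g)=\pi(t^{-y}g)=\delta(g)-\delta(t^y)$. There is an integer $c$ such that, if $y,j\geq0$ and $|g|\leq y+j$, then
\begin{equation}\label{eq:support}
\text{all exponents occurring in $f(g)$ lie in }[-c(j+1),\ dy+c(j+1)].
\end{equation}
Indeed, if $g=s_1\cdots s_l$ with $s_i\in\Sigma$ and $l\leq y+j$, then $\delta(g)=\sum_iX^{\chi(s_{i+1}\cdots s_l)}\delta(s_i)$. Every prefix and suffix has $\chi$-value at most $d(y+j)$, and $\chi(g)=dy$. So each suffix has $\chi$-value in $[-dj,dy+dj]$. The same applies to $t^y$.

\emph{Reading words.} Fix $x>0$. Call $g$ \emph{good} if $g\in t^yA$ with $y=2xk$ for some integer $k\geq0$, and all exponents occurring in $f(g)$ lie in the open interval $(-dx,\,dy+dx)$. For such $g$ define a word $\omega(g)\in\{0,1\}^*$ of length $k$. Number its letters $0,\dots,k-1$ from the right, and let letter $i$ be $1$ exactly when $X^{(2i+1)dx}$ occurs in $f(g)$.

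For $g'\in t^{y'}A$ we have $f(gg')=X^{dy'}f(g)+f(g')$. If $g$ and $g'$ are good, the first summand has only exponents greater than $dy'-dx$, and the second only exponents less than $dy'+dx$. So $gg'$ is good and $\omega(gg')=\omega(g)\omega(g')$. The elements $t^{2x}$ and $t^xbt^x$ are good, with words $0$ and $1$.

\emph{The reduction.} Take an instance of the problem in Theorem \ref{thm:words}. Introduce integer variables $j\geq0$ and $x>c(j+1)$. For each word variable $Z$ introduce $y_Z\geq0$ and $g_Z\in t^{y_Z}A$, subject to $2x\mid y_Z$ and $|g_Z|\leq y_Z+j$. Replace $Z$ by $g_Z$, the letter $0$ by $t^{2x}$, and the letter $1$ by $t^xbt^x$. Read word equations as equations in $G$, and length equalities as congruences modulo $A$.

In a solution of this instance every $g_Z$ is good, by \eqref{eq:support}. So the words $\omega(g_Z)$ solve the original instance. Conversely, given a solution in words of length at most $k$, take $j=k|b|$ and any $x>c(j+1)$, and substitute for the letters as above.
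\end{proof}

\subsection{Main result on length constraints}

\begin{theorem}\label{thm:length}
Let $G$ be a finitely generated virtually solvable quasi-linear group. If $G$ is virtually abelian, then $\DP(G,\Len_\Sigma)$ is decidable for every $\Sigma$. Otherwise it is undecidable for some $\Sigma$, and it is undecidable for every $\Sigma$ in cases \textup{(1)} and \textup{(2)} of Theorem \ref{B}.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm:CEL}. Suppose that $G$ is not virtually abelian. If $G/U$ is not virtually nilpotent, apply Proposition \ref{prop:zero}. If $G/U$ is virtually nilpotent but not virtually abelian, then already $\DP(G)$ is undecidable, by Theorem \ref{thm:nilp}. Both conclusions hold for every $\Sigma$.

The remaining possibility is that $G/U$ is virtually abelian, and then Proposition \ref{prop:torsion} applies. Here $U$ is an infinite torsion group, so this possibility does not arise in case (1). In case (2) the torsion kernel is infinite, and Proposition \ref{prop:lamp} applies.
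\end{proof}

\section{Conclusions and open questions}\label{sec:end}

For rational constraints the classification of finitely generated solvable groups is now complete. For length constraints it is complete, for each individual generating set, among polycyclic groups and solvable linear groups of characteristic zero. We have not settled the following cases.

\medskip
\noindent\textbf{Problem 1.} Does Theorem \ref{B} hold for finitely generated solvable groups that are not quasi-linear?

Theorem \ref{C} gives undecidability whenever there is a virtually nilpotent quotient that is not virtually abelian. In general one needs a replacement for Lemma \ref{lem:ruler}, since an element may be long for reasons that no metabelian quotient detects.

\medskip
\noindent\textbf{Problem 2.} Does Proposition \ref{prop:torsion} hold for every generating set?

A test case is the direct product of two lamplighter groups.

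\medskip
\noindent\textbf{Problem 3.} Is $\DP(G)$, with no constraints, decidable when $G$ is a lattice in Sol or a lamplighter group?

Every virtually nilpotent quotient of these groups is virtually abelian, so Theorem \ref{C} does not apply. For lattices in Sol, Proposition \ref{prop:zero} shows that one length inequality is enough for undecidability. For lamplighter groups see \cite{UW}.

\medskip
\noindent\textbf{Problem 4.} Is $G'$ definable in every finitely generated solvable group?

A positive answer would remove the torsion-freeness hypothesis from Theorem \ref{C}(1). It would follow if Rhemtulla's theorem on commutator width held in every derived length.

\end{document}
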